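\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Mean convergence of eigenfunction expansions]{Mean convergence of eigenfunction expansions:\\ balls, spheres, and ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem, raised by Fefferman, Hajduk, and Robinson, of truncating the expansion in Dirichlet eigenfunctions of a domain so that it converges in $L^p$. For the ball of $\mathbb{R}^d$ this is possible if and only if $2d/(d+1)<p<2d/(d-1)$. In that range an explicit ordering makes the eigenfunctions a Schauder basis, and the same is true of the spherical harmonics on $\mathbb{S}^d$. For ellipses, apart from countably many eccentricities, no truncation works for any $p\ne2$.
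\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth bounded domain in $\mathbb{R}^d$ or the sphere $\mathbb{S}^d$, with $d\ge2$. By a \emph{selection} on $X$ we mean an orthonormal basis $\{e_i\}$ of $L^2(X)$ formed by eigenfunctions of the Laplacian (with the Dirichlet condition, for a domain), together with a sequence of finite sets of indices $F_N$. Its truncations are
\[
P_Nf=\sum_{i\in F_N}\langle f,e_i\rangle e_i .
\]
For $1<p<\infty$, the selection is \emph{good for $L^p$} when $P_Nf\to f$ in $L^p(X)$ for every $f\in L^p(X)$. The span of the $e_i$ is dense in $L^p(X)$, since expansions of test functions converge uniformly. Hence a selection is good if and only if each index belongs to $F_N$ for all large $N$ and the $P_N$ are uniformly bounded on $L^p(X)$. By duality and interpolation, it is then good for every exponent between $p$ and $p'$.

Truncating by the size of the eigenvalue fails for $p\ne2$. This goes back to Fefferman's theorem on the ball multiplier \cite{F}; see \cite{BCl} for spheres and \cite{KST} for general elliptic operators. On the torus one can sum over cubes instead. Fefferman, Hajduk, and Robinson \cite[Section 1]{FHR} raised the problem of finding a substitute for this in bounded domains. Acosta Babb found good selections on some special triangles \cite{AB2}. He also observed in \cite{AB1} that on the disc the radial functions are an obstruction outside the range $4/3<p<4$ known for Fourier--Bessel series \cite{Wing}. Inside that range, the results of Balodis and C\'ordoba \cite{BC} and of \cite{AB1} involve mixed norms, and convergence for all $f\in L^p$ is recorded as open in \cite{AB2}. A perturbative approach to other planar domains was proposed in \cite{ABR}.

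Our aim is to solve the problem for balls of any dimension, and to show that for general domains the answer is negative for every $p\neq2$.

To state the results, for $\nu\ge0$ and $n\ge1$ we set
\[
\varphi_n^\nu(x)=\frac{\sqrt{2x}\,J_\nu(j_{\nu,n}x)}{|J_{\nu+1}(j_{\nu,n})|},\qquad
\gamma_n^\nu(x)=(\sin x)^{\nu+1/2}p_{n-1}^{(\nu,\nu)}(\cos x),
\]
where $j_{\nu,n}$ is the $n$-th positive zero of the Bessel function $J_\nu$ and $p_n^{(\nu,\nu)}$ are the orthonormal Jacobi polynomials. These systems are orthonormal bases of $L^2(0,1)$ and $L^2(0,\pi)$. They consist of eigenfunctions of
\[
-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{x^2}\qquad\text{and}\qquad-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{\sin^2x},
\]
with eigenvalues $j_{\nu,n}^2$ and $(n+\nu-1/2)^2$, respectively.

We define ordered bases by induction on the dimension. On $\mathbb{S}^1$ we take $1$, $e^{i\theta}$, $e^{-i\theta}$, $e^{2i\theta},\dots$, normalized. Let $\{Y_k\}_{k\ge1}$ be the ordered basis on $\mathbb{S}^{d-1}$ and let $\nu_k=\deg Y_k+(d-2)/2$. On the unit ball $\mathbb{B}^d$ we put
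\[
e_{k,n}(x\omega)=x^{-(d-1)/2}\varphi_n^{\nu_k}(x)Y_k(\omega),\qquad\lambda_{k,n}=j_{\nu_k,n},
\]
and on $\mathbb{S}^d$ we put
\[
e_{k,n}(\omega\sin x,\cos x)=(\sin x)^{-(d-1)/2}\gamma_n^{\nu_k}(x)Y_k(\omega),\qquad\lambda_{k,n}=n+\nu_k-\tfrac12 .
\]
These are the usual Dirichlet eigenfunctions of the ball and the standard spherical harmonics. In both cases we list them
\begin{equation}\label{eq:order}
\text{in nondecreasing order of }\ 4^k\lambda_{k,n},
\end{equation}
breaking ties arbitrarily.

\begin{thm}\label{th:ball}
Let $d\ge2$, $1<p<\infty$, and $X=\mathbb{B}^d$ or $X=\mathbb{S}^d$.
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{eq:range}
\frac{2d}{d+1}<p<\frac{2d}{d-1},
\end{equation}
then $\{e_{k,n}\}$, ordered by \eqref{eq:order}, is a Schauder basis of $L^p(X)$.
\item[(b)] If \eqref{eq:range} fails, then no selection on $\mathbb{B}^d$ is good for $L^p$, and neither is any selection on $\mathbb{S}^d$ based on $\{e_{k,n}\}$.
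\end{enumerate}
\end{thm}

We make no claim about other bases of spherical harmonics outside \eqref{eq:range}.

\begin{thm}\label{th:ellipse}
Let $X$ be the interior of a noncircular ellipse whose Dirichlet eigenvalues are simple, and let $1<p<\infty$, $p\ne2$. Then no selection on $X$ is good for $L^p$. In particular, the eigenfunctions are not a Schauder basis of $L^p(X)$ in any order.
\end{thm}

Hillairet and Judge \cite{HJ} proved that the Dirichlet spectrum of an ellipse is simple for all but countably many eccentricities. Thus an arbitrarily small linear deformation of the disc can destroy all its good selections.

Our kernel estimates resemble the treatment by Arenas, Ciaurri, and Labarga \cite{ACL} of the Riesz transform for discrete Jacobi expansions. There, a kernel built from two eigenfunctions is turned by Green's identity into a Wronskian divided by a difference of eigenvalues, plus a remainder. It is then handled with endpoint estimates and a local weighted theory of singular integrals. We work with the partial sums in the index $n$, for which Green's identity takes the classical forms of Christoffel--Darboux and Lommel, as in \cite{Pollard,Wing}. The point is to obtain weighted bounds that are uniform in both $\nu$ and the length of the sum. Related vector-valued bounds appear in \cite{Cor} for the Hankel transform, and in \cite{BC} for sums that are long compared with $\nu$. The negative result on the sphere rests on an ingredient of \cite{ACL}, the cancellation in $p_{n+2}^{(\nu,\nu)}-p_n^{(\nu,\nu)}$ near the endpoints. We find a similar cancellation along the major axis of an ellipse. It forces a good selection to have a shape to which Fefferman's Kakeya argument applies.

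Section \ref{sec:weights} collects the weighted theory, and Section \ref{sec:order} explains the role of \eqref{eq:order}. The two theorems are proved in Sections \ref{sec:ball} and \ref{sec:ellipse}. The uniform estimates are obtained in Section \ref{sec:propos}, and the technical lemmas are left to Section \ref{sec:lemmas}.

\section{Local weights and vector-valued inequalities}\label{sec:weights}

A family of operators is \emph{$\ell^2$-bounded} on $L^p$ if
\[
\Big\|\Big(\sum_i|T_if_i|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p
\]
for all finite sequences $T_i$ in the family. A single bounded operator has this property with $C$ equal to its norm (Marcinkiewicz--Zygmund). The property passes to sums, products, and finite unions of families, and to the adjoints on $L^{p'}$. By Fubini's theorem, it also passes to the operators $T\otimes I$ on a product space. We refer to \cite{GR} for these facts and for the Muckenhoupt classes.

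We write $\langle w\rangle_I$ for the mean of $w$ on an interval $I$, and infima are essential infima. A weight $w$ on $(0,\infty)$ is \emph{admissible}, with constants $\rho>2$ and $K$, if
\begin{enumerate}
\item[(i)] $\langle w\rangle_I\le K\inf_Iw$ for every bounded interval $I$, that is, $w\in A_1$;
\item[(ii)] $\langle w^\rho\rangle_I^{1/\rho}\le K\inf_Iw$ whenever $I\subset[a,3a]$ for some $a>0$.
\end{enumerate}

\begin{lem}\label{lem:RdF}
Let $r>d\geq 2$. Every nonzero $v\ge0$ in $L^r((0,\infty),x^{d-1}dx)$ has an admissible majorant of at most twice its norm, with constants depending only on $r$ and $d$.
\end{lem}

\begin{proof}
Fix $2<\rho<r$. Let $M$ be the uncentered maximal operator and $M_{\rm loc}$ its version for the intervals in (ii). The sublinear operator $\mathcal{M}v=Mv+(M_{\rm loc}v^\rho)^{1/\rho}$ is bounded on $L^r(x^{d-1}dx)$. Indeed, $x^{d-1}$ belongs to $A_r$ and is comparable to a constant on each $[a,3a]$. Following Rubio de Francia, take $w=\sum_{j\ge0}(2\|\mathcal{M}\|)^{-j}\mathcal{M}^jv$. Then $\mathcal{M}w\le2\|\mathcal{M}\|w$, which gives (i) and (ii).
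\end{proof}

The Hilbert transform and the conjugate function are bounded on $L^2(v)$ for $v\in A_2$, with a bound depending only on the $A_2$ constant \cite{HMW}. Taking even and odd extensions, the same holds for the principal value operators with kernels
\begin{equation}\label{eq:hilbert}
\frac{x}{x^2-y^2},\quad\frac{y}{x^2-y^2}\qquad\text{and}\qquad\frac{\sin x}{\cos x-\cos y},\quad\frac{\sin y}{\cos x-\cos y}
\end{equation}
on $(0,\infty)$ and $(0,\pi)$, respectively. For $v$ defined on $(0,\infty)$ we put $\tilde v(x)=v(\min\{x,\pi-x\})$, $0<x<\pi$. If $v\in A_2(0,\infty)$, then $\tilde v\in A_2(0,\pi)$, with controlled constant.

\section{The ordering of the eigenfunctions}\label{sec:order}

Let $X=\mathbb{B}^d$ or $\mathbb{S}^d$. We denote by $Q_k$ the orthogonal projection onto the closed span of $\{e_{i,n}:i\le k,\ n\ge1\}$, and by $S_{k,N}$ the one onto the span of $\{e_{k,n}:n\le N\}$. Both are zero if an index is not positive. With the order \eqref{eq:order}, a partial sum cuts at most one of the sequences $\{e_{k,n}\}_{n\geq 1}$ in each dyadic range of frequencies. This permits a Littlewood--Paley argument of the kind used for lacunary polygons in \cite{CF}.

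\begin{propo}\label{propo:order}
Let $1<p<\infty$. If $\{Q_k\}$ and $\{S_{k,N}\}$ are $\ell^2$-bounded on $L^p(X)$, then so are the partial sum operators for the order \eqref{eq:order}.
\end{propo}

\begin{proof}
Define $\Lambda$ by $\Lambda e_{k,n}=\lambda_{k,n}e_{k,n}$. Then $\Lambda^2=-\Delta$ on the ball and $\Lambda^2=-\Delta+(d-1)^2/4$ on the sphere. Take a real $\chi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb{Z}}\chi(2^{-j}\lambda)^2=1$ for $\lambda>0$, and let $\chi_j=\chi(2^{-j}\Lambda)$. The heat kernel of $\Lambda^2$ has Gaussian upper bounds, so functions of $\Lambda$ satisfying Mikhlin's condition are bounded on $L^r(X)$, $1<r<\infty$; see \cite{DOS}. Applying this to $\sum_j\pm\chi_j$ and using Khintchine's inequality, we get
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_{i,j}|\chi_jf_i|^2\Big)^{1/2}\Big\|_r\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_r .
\end{equation}

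Let $P$ be a partial sum operator and $T$ the value of $4^k\lambda_{k,n}$ at its last term. Let $k_j$ be the integer with $2^{j-1}\le4^{-k_j}T<2^{j+1}$. If $2^{j-1}<\lambda_{k,n}<2^{j+1}$, then $4^k\lambda_{k,n}<T$ for $k<k_j$ and $4^k\lambda_{k,n}>T$ for $k>k_j$. Since $\lambda_{k,n}$ is strictly increasing in $n$, we have
\[
P\chi_j=(Q_{k_j-1}+S_{k_j,N_j})\chi_j
\]
for some $N_j\ge0$. Hence, for partial sum operators $P_i$ and bounded functions $f_i,g_i$,
\[
\sum_i\langle P_if_i,g_i\rangle=\sum_{i,j}\langle T_{i,j}\chi_jf_i,\chi_jg_i\rangle,
\]
where the $T_{i,j}$ belong to a fixed $\ell^2$-bounded family. The inequalities of Cauchy--Schwarz and H\"older, and \eqref{eq:LP} with $r=p$ and $r=p'$, finish the proof.
\end{proof}

\section{Proof of Theorem \ref{th:ball}}\label{sec:ball}

Let $\mathcal{B}_N^\nu$ and $\mathcal{G}_N^\nu$ be the $N$-th partial sum operators of $\{\varphi_n^\nu\}$ and $\{\gamma_n^\nu\}$. We need the following two estimates, which are proved in Section \ref{sec:propos}. In both, $C$ depends only on the constants of $w$.

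\begin{propo}\label{propo:G}
If $w$ is admissible, $\nu\ge1$, and $N\ge1$, then
\[
\|\mathcal{G}_N^\nu f\|_{L^2((0,\pi),\tilde w)}\le C\|f\|_{L^2((0,\pi),\tilde w)} .
\]
\end{propo}

\begin{propo}\label{propo:B}
If $w$ is admissible, $\nu\ge1$, and $N\ge1$, then
\[
\|\mathcal{B}_N^\nu f\|_{L^2((0,1),w)}\le C\|f\|_{L^2((0,1),w)} .
\]
\end{propo}

For the remaining orders we use two transplantation theorems. Fix $\mu,\nu\ge0$, $1<p<\infty$, and $-1<a<p-1$. Then the map $\gamma_n^\nu\mapsto\gamma_n^\mu$ extends to a bounded operator on $L^p((0,\pi),\sin^ax\,dx)$ \cite{AW}, and the map $\varphi_n^\nu\mapsto\varphi_n^\mu$ extends to a bounded operator on $L^p((0,1),x^adx)$ \cite{CS}.

\begin{proof}[Proof of Theorem \ref{th:ball}]
(a) Put
\[
\widehat{\mathcal{B}}_N^\nu=x^{-\frac{d-1}2}\mathcal{B}_N^\nu\,x^{\frac{d-1}2},\qquad
\widehat{\mathcal{G}}_N^\nu=(\sin x)^{-\frac{d-1}2}\mathcal{G}_N^\nu\,(\sin x)^{\frac{d-1}2},
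\]
with $N\ge1$ and $\nu\in\{0,\frac12,1,\dots\}$. We claim that, under \eqref{eq:range}, these families are $\ell^2$-bounded on $L^p(x^{d-1}dx)$ and $L^p(\sin^{d-1}x\,dx)$, respectively.

The case $p=2$ is clear, so by duality we may take $p>2$. Then $r=(p/2)'>d$. Let $v\ge0$ have norm one in $L^r((0,1),x^{d-1}dx)$, and let $w$ be its majorant from Lemma \ref{lem:RdF}. For orders $\mu_i\ge1$, Proposition \ref{propo:B} gives
\[
\int_0^1\sum_i|\widehat{\mathcal{B}}_{N_i}^{\mu_i}f_i|^2\,v\,x^{d-1}dx
\le C\int_0^1\sum_i|f_i|^2\,w\,x^{d-1}dx\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p^2,
\]
and we take the supremum over $v$. For $\widehat{\mathcal{G}}_N^\nu$ we majorize $v(x)+v(\pi-x)$ on $(0,\pi/2)$ and use Proposition \ref{propo:G}. Finally, the partial sums of orders $0$ and $1/2$ are conjugate to those of order $1$ by the transplantation operators. These are bounded, since $a=(d-1)(1-p/2)\in(-1,0)$. This proves the claim.

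We now show by induction that the partial sum operators on $X$ are $\ell^2$-bounded under \eqref{eq:range}, which implies (a). On $\mathbb{S}^1$ they are $\ell^2$-bounded for $1<p<\infty$, being differences of modulated Riesz projections. The range \eqref{eq:range} shrinks as $d$ grows, so we may assume the property for the partial sum operators $\Pi_k$ on $\mathbb{S}^{d-1}$. In polar coordinates on the ball,
\[
Q_k=I\otimes\Pi_k,\qquad S_{k,N}=\widehat{\mathcal{B}}_N^{\nu_k}\otimes(\Pi_k-\Pi_{k-1}),
\]
and the same holds on $\mathbb{S}^d$ with $\widehat{\mathcal{G}}$ in place of $\widehat{\mathcal{B}}$. Thus Proposition \ref{propo:order} applies.

(b) It suffices to exclude $p=2d/(d-1)$, for which $(d-1)(1-p/2)=-1$. Let $\nu=(d-2)/2$ and $e_n=e_{1,n}$; note that $Y_1$ is constant. By Siegel's theorem, $J_\nu$ and $J_{\nu+m}$, $m=1,2,\dots$, have no common positive zeros \cite[\S15.28]{Watson}. So, on the ball, $e_n$ has a simple eigenvalue and occurs, up to a constant, in every selection. In both cases, for a good selection, let $n=n(N)$ be the largest index with $P_Ne_n=e_n$. Then $n(N)\to\infty$ and
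\begin{equation}\label{eq:jump}
P_N(e_n-e_{n+2})=e_n .
\end{equation}

On the ball, $\|e_n\|_p^p=c\int_0^1|\varphi_n^\nu|^p\,dx/x$. We have $\varphi_n^\nu(x)=c_nh(j_{\nu,n}x)$, where $h(z)=\sqrt zJ_\nu(z)$, $c_n=\sqrt\pi+O(1/n)$, and $j_{\nu,n}=\pi n+O(1)$. The cosine asymptotics of $h$ give $\|e_n\|_p\to\infty$. Moreover, $h$ and $h'$ are bounded on $[1,\infty)$ and $|h(z)|\le\sqrt z$. Hence $|\varphi_{n+2}^\nu-\varphi_n^\nu|$ is at most $Cx$ for $x\ge1/n$ and at most $C\sqrt{nx}$ for $x<1/n$. It follows that $\|e_n-e_{n+2}\|_p\le C$, and \eqref{eq:jump} contradicts the uniform boundedness of $P_N$.

On the sphere, $\|e_n\|_p^p=c\int_0^\pi|\gamma_n^\nu|^p\,dx/\sin x\to\infty$ by Darboux's formula \cite[Theorem 8.21.8]{Szego}. By \cite[Lemma 5.1]{ACL}, $|\gamma_{n+2}^\nu-\gamma_n^\nu|$ is at most $C\sin x$ for $\sin x\ge1/n$ and at most $C\sqrt{n\sin x}$ otherwise. The same contradiction follows.
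\end{proof}

\section{Proof of Theorem \ref{th:ellipse}}\label{sec:ellipse}

We place the foci at $\pm1$. The map $\xi+i\theta\mapsto\cosh(\xi+i\theta)$ sends a rectangle $(0,\xi_0)\times(0,\pi/2)$ conformally onto a quarter of $X$. We only use functions that are odd with respect to both axes, and we compute norms on that quarter. For $0<\eps<\sinh^2\xi_0$, let
\[
q_1(\xi)=\sinh^2\xi-\eps,\qquad q_2(\theta)=\sin^2\theta+\eps,
\]
and let $\xi_\eps$ be the positive zero of $q_1$. The area element is $(q_1+q_2)\,d\xi\,d\theta$. Consider nonzero solutions of
\[
R''+\lambda^2q_1R=0,\qquad\Theta''+\lambda^2q_2\Theta=0,\qquad R(0)=\Theta(0)=0 .
\]
If $R(\xi_0)=\Theta(\pi/2)=0$, then $R(\xi)\Theta(\theta)$ is a Dirichlet eigenfunction of the quarter, and by odd reflection of $X$.

We recall the Liouville--Green and simple turning point approximations \cite[Chapters 10 and 11]{Olver}. For suitable $R'(0),\Theta'(0)>0$ we have $|R|\le C|q_1|^{-1/4}$ and, for each fixed $\delta>0$,
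\begin{equation}\label{eq:WKB}
\begin{aligned}
\Theta(\theta)&=q_2^{-1/4}\sin\Big(\lambda\int_0^\theta\sqrt{q_2}\Big)+O(\lambda^{-1}),\\
R(\xi)&=q_1^{-1/4}\sin\Big(\lambda\int_{\xi_\eps}^\xi\sqrt{q_1}+\frac\pi4\Big)+O(\lambda^{-1}),&&\xi\ge\xi_\eps+\delta,\\
R(\xi)&=O(\lambda^{-1}),&&\xi\le\xi_\eps-\delta,
\end{aligned}
\end{equation}
as $\lambda\to\infty$. All this is uniform for $\eps$ in compact subsets of $(0,\sinh^2\xi_0)$.

Define $\bt=(t_1,t_2)$ by
\[
\pi t_1=\lambda\int_{\xi_\eps}^{\xi_0}\sqrt{q_1},\qquad\pi t_2=\lambda\int_0^{\pi/2}\sqrt{q_2}.
\]
The quotient $t_1/t_2$ is a function of $\eps$ with negative derivative. So $(\lambda,\eps)\mapsto\bt$ is a diffeomorphism onto an open cone, and we regard $\lambda$ and $\eps$ as functions of $\bt$. The phases
\[
\Phi(\xi,\bt)=\lambda\int_\xi^{\xi_0}\sqrt{q_1},\qquad\Psi(\theta,\bt)=\lambda\int_0^\theta\sqrt{q_2}
\]
are homogeneous of degree one in $\bt$. Therefore the vectors $\alpha(\xi)=\nabla_\bt\Phi$ and $\beta(\theta)=\nabla_\bt\Psi$ depend on $\bt$ only through $\eps$. We consider them on $X_\eps=(\xi_\eps,\xi_0)\times(0,\pi/2)$.

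Let $\bn\in\mathbb{Z}^2$ be large, with $\eps(\bn)$ in a fixed compact set. By \eqref{eq:WKB} and the Poincar\'e--Miranda theorem, there is a point $\bt_\bn=\bn-(1/4,0)+O(|\bn|^{-1})$ at which $R(\xi_0)=\Theta(\pi/2)=0$. We call $e_\bn=(-1)^{n_1+1}R\Theta$ the resulting eigenfunction, which we do not normalize. Since $\Theta$ determines $(\lambda,\eps)$, different $e_\bn$ are not proportional. As the spectrum is simple, they are orthogonal, and every truncation maps $e_\bn$ to itself or to zero.

For a trigonometric polynomial $a(\phi)=\sum\hat a(\bk)e^{i\bk\cdot\phi}$ on $\mathbb{T}^2=\mathbb{R}^2/2\pi\mathbb{Z}^2$, put
\[
a[\bn]=\sum_\bk\hat a(\bk)e_{\bn+\bk}.
\]
For any continuous $a$ on $\mathbb{T}^2$, put
\[
a^\eps(\xi,\theta)=(q_1q_2)^{-1/4}\max_{\pm,\pm}|a(\pm\alpha(\xi)\pm\beta(\theta))|\quad\text{on }X_\eps,
\]
and $a^\eps=0$ elsewhere. In particular, $1^\eps=(q_1q_2)^{-1/4}$ on $X_\eps$.

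Suppose that $|\bn|\to\infty$ and $\eps(\bn)\to\eps$. For fixed $\bk$, \eqref{eq:WKB} gives, at each point of $X_\eps$,
\[
e_{\bn+\bk}=(q_1q_2)^{-1/4}\sin\big(\Phi(\xi,\bt_\bn)+\bk\cdot\alpha\big)\sin\big(\Psi(\theta,\bt_\bn)+\bk\cdot\beta\big)+o(1),
\]
while $e_{\bn+\bk}\to0$ for $\xi<\xi_\eps$. Writing the sines as exponentials, we obtain
\begin{equation}\label{eq:limsup}
\limsup|a[\bn]|\le a^\eps\quad\text{almost everywhere}.
\end{equation}
The $e_{\bn+\bk}$ are bounded in $L^r$ for every $r<4$. By uniform integrability, \eqref{eq:limsup} may thus be used inside $L^r$ norms with $r<4$. Averaging the oscillating factors also gives
\begin{equation}\label{eq:norms}
\|e_{\bn+\bk}\|_r\to c_r\|1^\eps\|_r,\qquad1\le r<4,
\end{equation}
where $c_r>0$ depends only on $r$.

On $\mathbb{T}^2$ we use the coordinates $\sigma=\phi_2$ and $\psi=\phi_1-\phi_2$. Their values at $\phi=\alpha(\xi)+\beta(\theta)$ define smooth functions $\sigma_\eps$ and $\psi_\eps$ on $X_\eps$. The next two lemmas are proved in Section \ref{sec:lemmas}.

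\begin{lem}\label{lem:geometry}
The following statements hold.
\begin{enumerate}
\item[(a)] The four maps $\pm\alpha\pm\beta:X_\eps\to\mathbb{T}^2$ are injective local diffeomorphisms with disjoint images.
\item[(b)] If $2<p<4$ and $a=1-e^{i\psi}$, then $\|a^\eps\|_p\le C|\log\eps|^{-1}\|1^\eps\|_p$ for small $\eps$.
\item[(c)] Every open subinterval of $(0,\sinh^2\xi_0)$ contains an $\eps$ such that $\nabla\psi_\eps$ and $\partial_\eps\nabla\psi_\eps$ are linearly independent at some point of $X_\eps$.
\end{enumerate}
\end{lem}

Part (b) is the cancellation announced in the introduction. It reflects the concentration of eigenfunctions near an unstable closed orbit, a phenomenon studied in \cite{CP}. The second lemma is a curved form of the classical Perron tree; compare \cite{Keich}.

\begin{lem}\label{lem:tree}
Let $J$ be a compact interval, and let $G(\tau,y,\eps)$ be smooth on $[-r,r]^2\times J$, with $|G|\le1/4$ and $\partial_\eps G>0$. For every $n\ge1$ there are $\eps_i\in J$ and solutions $y_i:[-r,r]\to[-r/2,r/2]$ of $y'=G(\tau,y,\eps_i)$, $1\le i\le2^n$, such that
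\begin{enumerate}
\item[(a)] $|y_i(\tau)-y_j(\tau)|\ge c2^{-n}$ for $i\ne j$ and $r/4\le\tau\le r$;
\item[(b)] the set $\{(\tau,y):-r\le\tau\le0,\ \min_i|y-y_i(\tau)|\le2^{-n}\}$ has area at most $C/n$.
\end{enumerate}
The constants $c,C>0$ do not depend on $n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:ellipse}]
Suppose that a selection is good for some $p\ne2$. We may assume that $2<p<4$. Let $K=\sup_N\|P_N\|_{L^p\to L^p}$.

First we determine the shape of the selection. By Lemma \ref{lem:geometry}(b), \eqref{eq:limsup}, \eqref{eq:norms}, and compactness, there are a nondegenerate compact interval $J_0$ and an integer $l_0$ such that
\[
K\|e_\bn-e_{\bn+(1,-1)}\|_p<\min\{\|e_\bn\|_p,\|e_{\bn+(1,-1)}\|_p\}
\]
whenever $\eps(\bn)\in J_0$ and $n_1+n_2\ge l_0$. So $P_N$ cannot keep one of these two eigenfunctions and discard the other. Since $\eps$ is monotone on the lines $t_1+t_2=l$, it follows that
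\[
P_Ne_\bn=m_N(n_1+n_2)e_\bn,\qquad\eps(\bn)\in J_0,\quad n_1+n_2\ge l_0,
\]
with $m_N$ finitely supported and taking the values $0$ and $1$. Let $l_N$ be the largest point of its support; then $l_N\to\infty$. Along a subsequence, $m_N(l_N+l)\to m(l)$ for every $l\in\mathbb{Z}$. Here $m(0)=1$ and $m(l)=0$ for $l>0$.

Next we pass to the limit. Put
\[
M(a,b)=\sum_\bk m(k_1+k_2)\hat a(\bk)\overline{\hat b(\bk)} .
\]
Take finitely many $\eps_i$ in the interior of $J_0$ and trigonometric polynomials $a_i,b_i$. For each $N$, choose lattice points $\bn^i$ on the line $t_1+t_2=l_N$ so that $\eps(\bn^i)\to\eps_i$. By orthogonality and \eqref{eq:norms},
\[
\langle P_Na_i[\bn^i],b_i[\bn^i]\rangle\to c_2^2\|1^{\eps_i}\|_2^2\,M(a_i,b_i),
\]
and $\|1^\eps\|_2$ is bounded below on $J_0$. The Marcinkiewicz--Zygmund inequality for $P_N$ and \eqref{eq:limsup} now give
\begin{equation}\label{eq:vector}
\sum_i|M(a_i,b_i)|\le C\Big\|\Big(\sum_i(a_i^{\eps_i})^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_i(b_i^{\eps_i})^2\Big)^{1/2}\Big\|_{p'},
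\end{equation}
with $C$ independent of the number of terms. By uniform approximation, \eqref{eq:vector} holds for continuous $a_i$ and $b_i$.

Finally we contradict \eqref{eq:vector}. Take $\eps_*$ in the interior of $J_0$ and a point $z_*\in X_{\eps_*}$ as in Lemma \ref{lem:geometry}(c). Translating the coordinates on $\mathbb{T}^2$, we assume that $\sigma_{\eps_*}(z_*)=\psi_{\eps_*}(z_*)=0$. We use $\tau=\sigma_{\eps_*}$ and $y=\pm\psi_{\eps_*}$ as coordinates on a small square $Z=[-r,r]^2$ around $z_*$. For $\eps$ near $\eps_*$, the level curves of $\psi_\eps$ solve
\[
y'=G(\tau,y,\eps):=-\partial_\tau\psi_\eps/\partial_y\psi_\eps .
\]
We have $G=0$ for $\eps=\eps_*$, and $\partial_\eps G(0,0,\eps_*)\ne0$. We choose the sign of $y$, then $r$, and then a short interval $J$ around $\eps_*$, so that Lemma \ref{lem:tree} applies. Shrinking $J$, the maps $(\sigma_\eps,\pm\psi_\eps)$, $\eps\in J$, are as close to the identity in $C^1(Z)$ as we wish. In particular, their images contain $[-3r/4,3r/4]^2$.

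Fix a nonzero continuous $\chi_+\ge0$ supported in $(r/2,3r/4)$. The function $\sum_lm(l)\hat\chi_+(l)e^{il\sigma}$ has nonzero mean, and its complex conjugate is in the Hardy space $H^2$. Hence it cannot vanish almost everywhere on an interval. So there is a continuous $\chi_-$ supported in $(-3r/4,-r/2)$ such that
\[
\mu:=\sum_lm(l)\hat\chi_+(l)\overline{\hat\chi_-(l)}\ne0 .
\]
Take $\eps_i$ and $y_i$ from Lemma \ref{lem:tree}, and let $\psi_i$ be the value of $\psi_{\eps_i}$ on the graph of $y_i$. With $\delta>0$ small and independent of $n$, put
\[
\zeta_i(\psi)=\big(1-2^n\delta^{-1}|\psi-\psi_i|\big)_+,\qquad a_i=\chi_+(\sigma)\zeta_i(\psi),\qquad b_i=\chi_-(\sigma)\zeta_i(\psi),
\]
extended periodically. The form $M$ acts as the multiplier $m$ in the variable $\sigma$, because the frequency $\bk$ becomes $(k_1+k_2,k_1)$ in the coordinates $(\sigma,\psi)$. Thus $M(a_i,b_i)=\frac{\mu}{2\pi}\int\zeta_i^2$, and the left side of \eqref{eq:vector} is a positive constant independent of $n$.

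By Lemma \ref{lem:geometry}(a), $a_i^{\eps_i}$ and $b_i^{\eps_i}$ vanish outside $Z$. They are uniformly bounded and supported in the tube $|y-y_i(\tau)|\le2\delta2^{-n}$, the first in its part $\tau\ge r/4$ and the second in its part $\tau\le0$. For small $\delta$ the $a_i^{\eps_i}$ have disjoint supports, so the first norm in \eqref{eq:vector} is bounded. The second square function is bounded in $L^2$ and is supported in a set of area at most $C/n$. By H\"older's inequality, its $L^{p'}$ norm is at most $Cn^{1/2-1/p'}$. This tends to zero as $n\to\infty$, a contradiction.
\end{proof}

\section{Proof of Propositions \ref{propo:G} and \ref{propo:B}}\label{sec:propos}

Let $\nu\ge1$ and $t>\nu$. On $(0,\infty)$ we consider either of the functions
\begin{equation}\label{eq:q}
q(x)=t^2-\frac{\nu^2-1/4}{x^2},\qquad q(x)=t^2-\frac{\nu^2-1/4}{\sin^2(\min\{x,\pi/2\})} .
\end{equation}
Each is $C^1$, concave, and nondecreasing, and has a single zero $x_0$. On $(x_0,\infty)$ the function $g=q'/(2q^{3/2})$ decreases from $\infty$ to $0$. We define $x_1>x_0$ by $g(x_1)=1$, and we set
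\[
\kappa(x)=q(x_1+|x-x_1|)^{1/2}.
\]
For $s\ge0$, a solution of $u''+(q+is)u=0$ is called \emph{regular} if $u=O(x^{\nu+1/2})$ and $u'=O(x^{\nu-1/2})$ at the origin. For such a solution, Green's identity reads
\begin{equation}\label{eq:green}
u(x)\overline{u'(x)}=\int_0^x(|u'|^2-q|u|^2)+is\int_0^x|u|^2 .
\end{equation}
We write $\mathcal{N}_u=\kappa|u|^2+\kappa^{-1}|u'|^2$. In this section no constant depends on $\nu$, $t$, or $s$. The three lemmas below are proved in Section \ref{sec:lemmas}.

\begin{lem}\label{lem:envelope}
If $u$ is regular and $b\ge x_1$, then
\[
\mathcal{N}_u(x)\le C\mathcal{N}_u(b)\quad(0<x\le b),\qquad|u(x)|^2\int_x^{x_0}|q|\le C\mathcal{N}_u(b)\quad(0<x<x_0).
\]
\end{lem}

Pointwise bounds of this type are well known for $s=0$; see, for instance, \cite{CCM}. We need them for complex spectral parameters too.

\begin{lem}\label{lem:kappa}
If $w$ is admissible, then $1/\kappa\in A_1$, $w/\kappa\in A_1$, and $w\kappa\in A_2$ on $(0,\infty)$, with constants depending only on those of $w$.
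\end{lem}

\begin{proof}[Proof of Proposition \ref{propo:G}]
Let $u=\gamma_N^\nu$ and $t=N+\nu-1/2$, and take the second function in \eqref{eq:q}. The three-term recurrence has the form
\[
u\cos x=a_N\gamma_{N+1}^\nu+a_{N-1}\gamma_{N-1}^\nu,\qquad a_0=0 .
\]
Applying the differential operator minus $t^2$, we get
\[
u\cos x+2u'\sin x=(2t+1)a_N\gamma_{N+1}^\nu-(2t-1)a_{N-1}\gamma_{N-1}^\nu .
\]
Hence $2a_N\gamma_{N+1}^\nu=u\cos x+t^{-1}u'\sin x$. By the Christoffel--Darboux formula, $T=(\mathcal{G}_N^\nu+\mathcal{G}_{N-1}^\nu)/2$ has kernel
\begin{equation}\label{eq:CD}
\frac{\sin x\;u'(x)u(y)-\sin y\;u(x)u'(y)}{2t(\cos x-\cos y)} .
\end{equation}
The eigenvalues of $T$ lie in $\{0,1/2,1\}$, and $\mathcal{G}_N^\nu=3T-2T^2$. So it is enough to bound $T$.

Note that $x_1<\pi/2$. Let $k=\kappa(\pi/2)$ and $h=k/t\le1$. By parity, $uu'$ vanishes at $\pi/2$, so \eqref{eq:green} gives $\int_0^{\pi/2}u'^2\le k^2$. On $[\pi/2-h,\pi/2]$ the function $qu^2+u'^2$ has mean at most $2k^2/h$, and its derivative is $q'u^2\le Ct^2hu^2$. Therefore
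\[
k\,\mathcal{N}_u(\pi/2)\le2k^2/h+Ct^2h\le Ckt .
\]
By Lemma \ref{lem:envelope} and symmetry, $u^2\le Ct/\tilde\kappa$ and $u'^2\le Ct\tilde\kappa$ on $(0,\pi)$. If $\mathcal{H}$ is one of the operators \eqref{eq:hilbert} on $(0,\pi)$, Lemma \ref{lem:kappa} yields
\begin{equation}\label{eq:sandwich}
\|u'\mathcal{H}(uf)\|_{L^2(\tilde w)}^2\le Ct\|\mathcal{H}(uf)\|_{L^2(\tilde w\tilde\kappa)}^2\le Ct\|uf\|_{L^2(\tilde w\tilde\kappa)}^2\le Ct^2\|f\|_{L^2(\tilde w)}^2 .
\end{equation}
The same bound holds for $u\mathcal{H}(u'f)$, using the weight $\tilde w/\tilde\kappa$. In view of \eqref{eq:CD}, the proof is complete.
\end{proof}

For the Bessel system we take the first function in \eqref{eq:q}, and we let $u_z(x)=\sqrt xJ_\nu(\sqrt z\,x)$. The number $u_z'(1)$ has opposite signs at $z=j_{\nu,N}^2$ and $z=j_{\nu,N+1}^2$. So we can fix $E=t^2$ strictly between these values with $u_E'(1)=0$. By \eqref{eq:green}, $u_E$ is positive and increasing on $(0,x_0]$, and it has a zero in $(0,1)$. Thus $x_0<1$, and Sturm's comparison theorem gives
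\begin{equation}\label{eq:sturm}
\kappa_0\ell\ge\pi/2,\qquad\text{where }\ \kappa_0=q(1)^{1/2},\quad\ell=1-x_0 .
\end{equation}
Let $x_2=1-\ell/2$. By concavity,
\begin{equation}\label{eq:x2}
\kappa_0^2/2\le q\le\kappa_0^2\quad\text{and}\quad q'\le2q/\ell\qquad\text{on }[x_2,1].
\end{equation}
Hence $g(x_2)\le\sqrt2/(\kappa_0\ell)<1$, so that $x_1<x_2$ and $\kappa(1)=\kappa_0$. For $z=E+is$, $s\ge0$, we put
\[
h_z=\frac{u_z}{u_z(1)},\qquad m_-(z)=h_z'(1),\qquad k_0=\sqrt{\kappa_0^2+is},\qquad\eta=\Im k_0 ,
\]
and
\[
\Xi(x)=\begin{cases}\kappa_0/\kappa(x),&1-x\le2\ell,\\ \ell^2/(1-x)^2,&1-x>2\ell.\end{cases}
\]

\begin{lem}\label{lem:boundary}
For $0<x<1$ and $s\ge0$,
\[
|h_z(x)|^2\le C\,\Xi(x)\exp\big(-\tfrac12\eta\min\{1-x,\ell\}\big).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{propo:B}]
Let $L$ be the Bessel operator on $(0,1)$, with the Dirichlet condition at $1$, and let $L_\infty$ be the Bessel operator on $(0,\infty)$. Then $\mathcal{B}_N^\nu$ is the spectral projection of $L$ for $(-\infty,E)$. By Lommel's formula, the corresponding projection of $L_\infty$ has kernel
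\[
\int_0^tu_{\zeta^2}(x)u_{\zeta^2}(y)\,\zeta\,d\zeta=\frac{y\,u_E(x)u_E'(y)-x\,u_E'(x)u_E(y)}{x^2-y^2} .
\]
Since $\mathcal{N}_{u_E}(b)\to2/\pi$ as $b\to\infty$, Lemma \ref{lem:envelope} gives $u_E^2\le C/\kappa$ and $(u_E')^2\le C\kappa$. As in \eqref{eq:sandwich}, this projection is bounded on $L^2(w)$. It remains to bound the difference $D$ between $\mathcal{B}_N^\nu$ and the compression of this projection to $(0,1)$.

For $\Im z>0$, let $m_+(z)$ be the logarithmic derivative at $x=1$ of the decaying solution $\sqrt xH_\nu^{(1)}(\sqrt z\,x)$. On $(0,1)^2$ the Green functions of $L_\infty$ and $L$ differ by $h_z(x)h_z(y)/(m_-(z)-m_+(z))$. If $E$ is not an eigenvalue of a self-adjoint operator $A$, its spectral projection for $(-\infty,E)$ is the strong limit of
\[
\frac12I-\frac1{2\pi}\int_{-R}^R(A-E-is)^{-1}\,ds
\]
as $R\to\infty$. Thus $D$ is dominated by the positive operator with kernel
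\[
D^*(x,y)=\int_0^\infty\frac{|h_z(x)h_z(y)|}{|m_-(z)-m_+(z)|}\,ds,\qquad z=E+is .
\]

By \eqref{eq:green}, $\Im m_-\le0$. Green's identity on $(1,\infty)$ shows that $\Im m_+$ is a positive harmonic function in the upper half-plane. Its boundary value at $\zeta^2$, for $\zeta>\nu$, is
\[
\frac2{\pi|H_\nu^{(1)}(\zeta)|^2}\ge\sqrt{\zeta^2-\nu^2};
\]
for this inequality see \cite[\S13.74]{Watson}. A positive harmonic function majorizes the Poisson integral of its boundary values, so $\Im m_+(z)\ge\Re\sqrt{z-\nu^2}$. By \eqref{eq:sturm}, $E-\nu^2=\kappa_0^2-1/4\ge\kappa_0^2/2$, and we conclude that $|m_--m_+|\ge c|k_0|$.

Also, $d\eta/ds=\Re k_0/(2|k_0|^2)\ge c/|k_0|$. Integrating in $\eta$ and using Lemma \ref{lem:boundary}, we find, for $x\le y$,
\[
D^*(x,y)\le C\frac{\sqrt{\Xi(x)\Xi(y)}}{\min\{1-x,\ell\}}\le C\frac{\sqrt{W(x)W(y)}}{1-x},\qquad W=1+\frac{\kappa_0}{\kappa}.
\]

For $i\ge0$, let $I_i=(1-2^{-i},1)$, $I_i'=I_i\setminus I_{i+1}$, and $w_i=\langle w\rangle_{I_i}$. By Lemma \ref{lem:kappa} and the Cauchy--Schwarz inequality,
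\[
\langle1/\kappa\rangle_{I_i}\le C/\kappa_0,\qquad\langle w/\kappa\rangle_{I_i}\le C\big\langle\sqrt{w/\kappa}\big\rangle_{I_i}^2\le Cw_i/\kappa_0 .
\]
Hence $\langle Ww\rangle_{I_i}\le Cw_i$ and, as $w\in A_1$, $\langle W/w\rangle_{I_i}\le C/w_i$. It follows that
\[
|\langle Df_1,f_2\rangle|\le C\sum_{i,j\ge0}2^{-|i-j|/2}\Big(\frac{w_j}{w_i}\Big)^{1/2}\|f_1\|_{L^2(I_i',w)}\|f_2\|_{L^2(I_j',1/w)} .
\]
For $j\le i$, condition (i) gives $w_j\le Cw_i$. For $j>i$, condition (ii) and H\"older's inequality give $w_j\le C2^{(j-i)/\rho}w_i$ (if $i=0$, use also $w_1\le2w_0$). So the coefficients in the sum are at most $C2^{-|i-j|/4}$, and $D$ is bounded on $L^2(w)$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:geometry}, \ref{lem:tree}, and \ref{lem:envelope}--\ref{lem:boundary}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:geometry}]
The vectors $\mathbf{v}=\nabla_\bt\lambda$ and $\mathbf{w}=\nabla_\bt(\lambda^2\eps)/(2\lambda)$ are linearly independent, and
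\begin{equation}\label{eq:alpha}
\alpha'(\xi)=-\frac{\mathbf{v}\sinh^2\xi-\mathbf{w}}{\sqrt{q_1}},\qquad\beta'(\theta)=\frac{\mathbf{v}\sin^2\theta+\mathbf{w}}{\sqrt{q_2}} .
\end{equation}
Moreover $\alpha(\xi_0)=\beta(0)=0$. Differentiating the definition of $\bt$, we get $\alpha(\xi_\eps)=(\pi,0)$ and $\beta(\pi/2)=(0,\pi)$.

(a) By \eqref{eq:alpha}, $\alpha'$ and $\beta'$ are linearly independent. The arcs $\pm\alpha+(2\pi j,0)$, $j\in\mathbb{Z}$, join into a simple curve. By \eqref{eq:alpha}, all its chords have the form $c_1\mathbf{v}+c_2\mathbf{w}$ with $c_1c_2<0$. Likewise, the arcs $\pm\beta+(0,2\pi j)$ join into a simple curve whose chords have $c_1c_2>0$. A nontrivial coincidence modulo $2\pi\mathbb{Z}^2$ between two points $\pm\alpha\pm\beta$ would make a chord of the first curve equal to a chord of the second, which is impossible.

(b) Let $U=\alpha_1-\alpha_2$, $V=\beta_1-\beta_2$, $v=v_1-v_2$, $w=w_1-w_2$, and $L=|\log\eps|$. Integrating \eqref{eq:alpha}, we obtain
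\[
vs_1-wL_1=\pi,\qquad vs_2+wL_2=-\pi .
\]
Here $s_1=\int_{\xi_\eps}^{\xi_0}q_1^{-1/2}\sinh^2\xi\,d\xi$ and $s_2=\int_0^{\pi/2}q_2^{-1/2}\sin^2\theta\,d\theta$ have positive limits as $\eps\to0$. The integrals $L_1=\int_{\xi_\eps}^{\xi_0}q_1^{-1/2}$ and $L_2=\int_0^{\pi/2}q_2^{-1/2}$ both equal $L/2+O(1)$. Therefore
\[
v=\frac{\pi(L_2-L_1)}{s_1L_2+s_2L_1}=O(L^{-1}),\qquad w=-\frac{\pi(s_1+s_2)}{s_1L_2+s_2L_1}=O(L^{-1}).
\]
We have $q_1\simeq\xi^2-\xi_\eps^2$, $q_2\simeq\theta^2+\eps$, and $\xi_\eps\simeq\sqrt\eps$. Integrating \eqref{eq:alpha} from either endpoint, we get
\begin{align*}
|U|+|V|&\le CL^{-1}\big(\log(2\xi_0/\xi)+\log(2+\theta/\sqrt\eps)\big),\\
|U-\pi|+|V+\pi|&\le CL^{-1}\big(\log(2\xi/\xi_\eps)+\log(\pi/\theta)\big).
\end{align*}
Each left side majorizes $|1-e^{i(U\pm V)}|$. Now
\[
\|a^\eps\|_p^p=\iint_{X_\eps}\big(q_1^{1-p/4}q_2^{-p/4}+q_1^{-p/4}q_2^{1-p/4}\big)\max_\pm|1-e^{i(U\pm V)}|^p\,d\xi\,d\theta .
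\]
In the first term we use the first bound and rescale $\theta$ by $\sqrt\eps$. In the second we use the second bound and rescale $\xi$ by $\xi_\eps$. The resulting integrals are bounded because $2<p<4$, and so $\|a^\eps\|_p^p\le CL^{-p}\eps^{1/2-p/4}$. On the other hand, the region $\xi>\xi_0/2$, $\theta<\sqrt\eps$ gives $\|1^\eps\|_p^p\ge c\eps^{1/2-p/4}$.

(c) Parametrize the line $t_1+t_2=1$ by $\eps$, so that $\lambda=\lambda(\eps)$ on it. The function $\psi_\eps$ is the derivative of $\Phi+\Psi$ in the direction $(1,-1)$. Hence $\nabla\psi_\eps$, which is nonzero by (a), equals $c(\eps)\Gamma'(\eps)$, where
\[
\Gamma(\eps)=\nabla_{\xi,\theta}(\Phi+\Psi)=\lambda(\eps)\big(-\sqrt{q_1},\sqrt{q_2}\big).
\]
Suppose that (c) fails on an interval, which we may take with closure in $(0,\sinh^2\xi_0)$. Then, for every $\theta$ and every $\xi$ near $\xi_0$, the regular curve $\Gamma$ has zero curvature there, so it lies on a line. That line misses the origin, because $q_1/q_2$ is not constant in $\eps$. Thus
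\[
1/\lambda(\eps)=c_1\sqrt{\sinh^2\xi-\eps}+c_2\sqrt{\sin^2\theta+\eps},
\]
with $c_1,c_2$ independent of $\eps$ and not both zero. Using two points with different $\xi$ and different $\theta$, we obtain a nontrivial linear relation between four square roots with distinct branch points. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Consider the solutions through a fixed point with abscissa $\tau'$. By the variational equation,
\begin{equation}\label{eq:variation}
c\le\frac{\partial_\eps y(\tau)}{\tau-\tau'}\le C .
\end{equation}
Let $\tau_j=-r+jr/n$, $0\le j\le n$. To each dyadic subinterval $I$ of $J$ of generation $j$ we attach a vertex with abscissa $\tau_j$. The \emph{fan} of $I$ is the family of solutions through that vertex with $\eps\in I$. The vertex of $J$ is $(-r,0)$. If $I=[\eps^-,\eps^+]$, the vertices of its left and right halves are taken on the curves of its fan with parameters $\eps^-$ and $\eps^+$, respectively. Since $|G|\le1/4$, all these curves stay in $|y|\le r/2$. We let $\eps_i$ be the midpoints of the intervals of generation $n$, and $y_i$ the corresponding curves of their fans.

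By \eqref{eq:variation}, the curves of a fan are ordered by $\eps$ to the right of the vertex. Also, distinct solutions with the same parameter do not meet. Hence, for $\tau\ge\tau_{j+1}$, the regions covered by the fans of the two halves of $I$ are disjoint and lie in the region covered by the fan of $I$. So the fans of generation $n$ are disjoint for $\tau\ge0$. By \eqref{eq:variation}, $y_i$ is at distance at least $c2^{-n}$ from the edges of its fan when $\tau\ge r/4$. This proves (a).

Now let $\tau_{j-1}\le\tau\le\tau_j$. By \eqref{eq:variation}, a fan of generation $l\ge j$ has width at most $C2^{-l}(l-j+1)/n$ at $\tau$. Each fan shares a curve with its parent. Summing in $l$, all the descendants of a fan of generation $j$ pass through one interval of length $C2^{-j}/n$. Thus the section at $\tau$ of the set in (b) has length at most $C(1/n+2^{j-n})$. Multiplying by $r/n$ and summing in $j$ gives (b).
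\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:envelope}]
We use a variant of Sonin's monotonicity argument. Write $u\overline{u'}=A+iB$, with $A$ and $B$ real. By \eqref{eq:green}, $B\ge0$. Moreover,
\[
(|u|^2)'=2A,\qquad(|u'|^2)'=-2qA+2sB,\qquad A'=|u'|^2-q|u|^2 .
\]

On $[x_1,b]$ we have $\kappa=\sqrt q$ and $0\le g\le1$. Since $|A|\le\mathcal{N}_u/2$, the function $\mathcal{E}=\mathcal{N}_u+gA$ lies between $\mathcal{N}_u/2$ and $3\mathcal{N}_u/2$. The identities above, and $g'\le0$, give
\[
\mathcal{E}'=g'A+2sB/\sqrt q\ge g'\mathcal{E}.
\]
So $e^{-g}\mathcal{E}$ is nondecreasing, and $\mathcal{N}_u(x)\le3e\,\mathcal{N}_u(b)$ on $[x_1,b]$.

Let $\kappa_1=\kappa(x_1)$, so that $q'(x_1)=2\kappa_1^3$. By concavity,
\begin{equation}\label{eq:kappa1}
x_1-x_0\le\frac1{2\kappa_1},\qquad\kappa_1^2\le\kappa(x)^2\le\kappa_1^2(1+2\kappa_1|x-x_1|).
\end{equation}
On $[x_0,x_1]$ the function $\mathcal{E}_1=\kappa_1|u|^2+\kappa_1^{-1}|u'|^2$ is therefore comparable to $\mathcal{N}_u$. It satisfies $\mathcal{E}_1'\ge2(\kappa_1-q/\kappa_1)A\ge-\kappa_1\mathcal{E}_1$. This gives the first estimate on $[x_0,x_1]$.

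On $(0,x_0)$ we have $q<0$, and $A\ge0$ by \eqref{eq:green}. So $|u|$ and $|u'|$ are nondecreasing there, and
\[
|u(x)|^2\int_x^{x_0}|q|\le A(x_0)\le C\mathcal{N}_u(b),
\]
which is the second estimate. Since $|q(y)|\ge2\kappa_1^3(x_0-y)$ for $y<x_0$, we deduce that
\[
\kappa_1\big(1+\kappa_1^2(x_0-x)^2\big)|u(x)|^2+\kappa_1^{-1}|u'(x)|^2\le C\mathcal{N}_u(b).
\]
By \eqref{eq:kappa1}, the first estimate holds on $(0,x_0)$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
Let $I$ be a bounded interval and $R=\sup_I|x-x_1|$. Since $\kappa^2$ is a positive, concave, nondecreasing function of $|x-x_1|$,
\[
\kappa(x)^2\ge\frac{|x-x_1|}R\,\sup_I\kappa^2,\qquad x\in I .
\]
Hence $\kappa^{-\vartheta}\in A_1$ for $0<\vartheta<2$, with a constant depending only on $\vartheta$.

Put $v=(\sup\kappa)/\kappa\ge1$ and $I_*=[x_1/2,3x_1/2]$. We claim that $v\le2$ outside the interior of $I_*$. For the first function in \eqref{eq:q}, $q(3x_1/2)\ge5t^2/9$. For the second, either $3x_1/2\ge\pi/2$ and $q(3x_1/2)=\sup q$, or $\sin(3x_1/2)\ge(2/\sqrt3)\sin x_1$ and $q(3x_1/2)\ge t^2/4$. This proves the claim.

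If $I\subset I_*$, condition (ii) and $\rho'<2$ give
\[
\langle wv\rangle_I\le\langle w^\rho\rangle_I^{1/\rho}\langle v^{\rho'}\rangle_I^{1/\rho'}\le C\inf_Iw\,\inf_Iv .
\]
Otherwise, $I\cap I_*$ is empty or reaches an endpoint of $I_*$, where $v\le2$. Applying the last estimate to $I\cap I_*$, we get $\langle wv\rangle_I\le C\langle w\rangle_I\le C\inf_I(wv)$. Thus $w/\kappa\in A_1$. Finally, $w\kappa$ is a quotient of two $A_1$ weights, so it belongs to $A_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
By concavity, $|q(y)|\ge\kappa_0^2(x_0-y)/\ell$ for $y<x_0$. So Lemma \ref{lem:envelope} and \eqref{eq:sturm} give, for every regular solution $u$,
\begin{equation}\label{eq:Xi}
|u(x)|^2\le C\,\Xi(x)\,\mathcal{N}_u(b)/\kappa_0,\qquad0<x\le b,\quad x_2\le b\le1 .
\end{equation}
We have $\mathcal{N}_{h_E}(1)=\kappa_0$, and $\int_0^1\Xi\le C\ell$ because $1/\kappa\in A_1$. Hence $\|h_E\|_2^2\le C\ell$. Since $m_-(E)=0$, Green's identity gives
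\[
m_-(z)=-is\int_0^1h_zh_E,\qquad\Im m_-(z)=-s\|h_z\|_2^2 .
\]
Together these imply $\|h_z\|_2\le\|h_E\|_2$. As $s\le2\eta|k_0|$, we obtain
\begin{equation}\label{eq:m}
|m_-(z)|\le Cs\ell\le C|k_0|\eta\ell .
\end{equation}

On $[x_2,1]$ put $k=\sqrt{q+is}$ and $A_\pm=kh_z\pm ih_z'$. By \eqref{eq:x2}, $|k|\simeq|k_0|$, $\Im k\ge\eta$, and $|k'/k|\le1/\ell$. Since $\Im(h_z\overline{h_z'})\ge0$ and $0\le\arg k\le\pi/4$,
\[
|A_+|^2=|kh_z|^2+|h_z'|^2+2\Im(kh_z\overline{h_z'})\ge(1-2^{-1/2})\big(|kh_z|^2+|h_z'|^2\big).
\]
In particular, $A_+$ does not vanish and $r=A_-/A_+$ is uniformly bounded. From $A_\pm'=\mp ikA_\pm+k'h_z$ we get
\[
A_+'/A_+=-ik+O(1/\ell),\qquad r'=2ikr+O(1/\ell).
\]
Integration yields
\[
|A_+(x)|\le C|A_+(1)|e^{-\eta(1-x)},\qquad|r(1)|\le Ce^{-\eta\ell}+\frac C{\eta\ell}.
\]

If $\eta\ell$ exceeds a suitable absolute constant, then $|r(1)|\le1/2$, and the identity $A_+(1)(1+r(1))=2k_0$ gives $|A_+(1)|\le4|k_0|$. Otherwise $|A_+(1)|=|k_0+im_-(z)|\le C|k_0|$, by \eqref{eq:m}. In both cases $|h_z(x)|\le Ce^{-\eta(1-x)}$ on $[x_2,1]$. This is the required bound there, since $\Xi\ge1$ on that interval.

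Finally, $|k_0|^2=\kappa_0^2+2\eta^2\le\kappa_0^2(1+\eta^2\ell^2)$ by \eqref{eq:sturm}. Hence
\[
\mathcal{N}_{h_z}(x_2)\le C|A_+(x_2)|^2/\kappa_0\le C\kappa_0(1+\eta^2\ell^2)e^{-\eta\ell}\le C\kappa_0e^{-\eta\ell/2},
\]
and \eqref{eq:Xi} with $b=x_2$ gives the bound on $(0,x_2)$.
\end{proof}

\end{document}
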